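\documentclass[11pt,oneside,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[a4paper,scale={0.72,0.74},marginratio={1:1}]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\X}{\mathrm{X}}
\newcommand{\XN}{\mathrm{X}^{(N)}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cc}{\mathtt{c}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hb}{\hat{\beta}}
\newcommand{\hbc}{\hat{\beta}_{c}}
\newcommand{\sN}{\hat{\sigma}_{N}}
\newcommand{\sC}{\hat{\sigma}_{\infty}}
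\newcommand{\IN}{I_{\beta_N,N}}
\newcommand{\IC}{\hat{I}_{\hat{\beta},\infty}}
\newcommand{\Gib}{\mathrm{P}^{\omega}_{\beta_N,h,N}}
\newcommand{\tolaw}{\overset{(\mathrm{d})}{\longrightarrow}}

\title{Heavy-Tailed Pinning without Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pinning Model; Heavy Tails; Localization; Directed Polymers.}
\subjclass[2020]{60K35; 60G55; 82B44; 82D60}

\begin{document}

\begin{abstract}
We give a short proof of Torri's theorem on the pinning model with
heavy-tailed disorder and stretched-exponential return times: the rescaled
contact set concentrates around a favorite set, this set converges in law, and
its limit is trivial below a positive random threshold. A change of the
inter-arrival law bounds the partition function by a single maximum, and an
integral formula for the entropy lets us pass to the limit by Fatou's lemma.
No truncation of the disorder and no renewal estimate is needed. The threshold
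is controlled by a one-line inequality, which also applies to the directed
polymer of Auffinger and Louidor.
\end{abstract}

\maketitle

\section{Set-up and Results}

In a pinning model a Markov chain collects a random reward whenever it returns
to a marked state. Only the return times matter, so the model is a Gibbs
modification of a renewal process $\tau=\{0=\tau_0<\tau_1<\cdots\}$; see
\cite{G07} for the general theory. Torri \cite{T16} considered rewards of
infinite mean together with stretched-exponential return times. He showed that,
at the right temperature scale, the contact set is described by a random
variational problem in which an energy competes with an entropy. Our purpose is
to give a simpler proof of his results.

\subsection{The Pinning Model}
Let $\X$ be the collection of closed sets $I$ with
$\{0,1\}\subset I\subset[0,1]$. It is compact for the Hausdorff distance $d_H$.
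Let $\XN$ consist of those $I\in\X$ which lie in $\{0,1/N,\dots,1\}$. For
$I=\{0=x_0<\dots<x_\ell=1\}\in\XN$ we call the integers $m_j=N(x_j-x_{j-1})$
the \emph{gaps} of $I$, and we define its \emph{energy} and its \emph{entropy}
by
\begin{equation}\label{eq:EE}
\sigma_N(I)=\sum_{n=1}^{N-1}\omega_n\ind(n/N\in I),
\qquad
E(I)=\sum_{j=1}^{\ell}(x_j-x_{j-1})^{\gamma}.
\end{equation}
The sequence $\omega$ and the exponent $\gamma$ are specified below. Write $K$
for the law of $\tau_1$. The \emph{pinning model} with parameters $\beta,h>0$
is the law of $\tau/N\cap[0,1]$, constrained to contain $1$ and reweighted by
$e^{\beta\omega_n-h}$ at each interior contact $n$:
\begin{equation}\label{eq:model}
\mathrm{P}^{\omega}_{\beta,h,N}(I)
=\frac{1}{\mathrm{Z}^{\omega}_{\beta,h,N}}\,
e^{\beta\sigma_N(I)-h(\ell-1)}\prod_{j=1}^{\ell}K(m_j),
\qquad I\in\XN .
\end{equation}

\begin{assumption}\label{ass:dis}
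Under $\PP$ the variables $(\omega_n)_{n\in\N}$ are positive and i.i.d., and
$t\mapsto\PP(\omega_1>t)$ is regularly varying at infinity with index
$-\alpha$, where $\alpha\in(0,1)$.
\end{assumption}

\begin{assumption}\label{ass:ren}
$K$ is a probability on $\N$, and $m^{-\gamma}\log K(m)\to-\cc$ as
$m\to\infty$, where $\gamma\in(0,1)$ and $\cc>0$.
\end{assumption}

\begin{remark}
In \cite{T16} it is also assumed that $K$ is subexponential and that $\omega_1$
has no atoms. We use neither hypothesis. Since $K(N)>0$ for large $N$, the
measure \eqref{eq:model} is well defined for large $N$.
\end{remark}

\subsection{Main Results}
Choose $b_N$ with $\PP(\omega_1>b_N)\sim 1/N$. Throughout, the inverse
temperature satisfies
\begin{equation}\label{eq:beta}
\hb_N:=\beta_N\,b_N\,N^{-\gamma}\longrightarrow\hb\in(0,\infty).
\end{equation}
The favorite set is
\begin{equation}\label{eq:IN}
\IN=\argmax_{I\in\XN}\big(\beta_N\sigma_N(I)-\cc N^{\gamma}E(I)\big),
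\end{equation}
with ties broken according to any fixed ordering of $\XN$. The five theorems
below are \cite[Theorems 1.4--1.8]{T16}. The first one says that the contact
set stays near $\IN$.

\begin{theorem}\label{thm:conc}
Given $\varepsilon,\delta>0$, there is $\nu=\nu(\varepsilon,\delta)>0$ such
that, for every $h>0$ and all sufficiently large $N$,
\[
\PP\Big(\Gib\big(d_H(I,\IN)>\delta\big)<e^{-\nu N^{\gamma}}\Big)>1-\varepsilon .
\]
\end{theorem}

The next two identify the scaling limit.

\begin{theorem}\label{thm:conv}
The continuum functional $U$ defined in \eqref{eq:U} has a.s.\ a unique
maximizer $\IC$, and $\IN\tolaw\IC$ in $(\X,d_H)$.
\end{theorem}

\begin{theorem}\label{thm:gibbs}
For every $h>0$ we have $\Gib\tolaw\delta_{\IC}$ in the space of probability
measures on $\X$, endowed with the weak topology.
\end{theorem}

The limit set has a phase transition at
$\hbc=\inf\{\hb>0:\IC\neq\{0,1\}\}$.

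\begin{theorem}\label{thm:thr}
For all $\alpha,\gamma\in(0,1)$, a.s.\ $0<\hbc<\infty$. Moreover
$\IC=\{0,1\}$ for $\hb<\hbc$, and $\IC\neq\{0,1\}$ for $\hb>\hbc$.
\end{theorem}

The last statement concerns the analogous threshold $\beta_c$ of the directed
polymer, whose definition is recalled in Section~\ref{sec:polymer}. The cases
$\alpha<1/3$ and $\alpha\geq1/2$ go back to \cite{AL11}.

\begin{theorem}\label{thm:polymer}
Almost surely, $\beta_c>0$ if $\alpha\in(0,1/2)$, and $\beta_c=0$ if
$\alpha\in[1/2,2)$.
\end{theorem}

The proof in \cite{T16}, which is the only one we know of, follows the scheme
of Hambly and Martin \cite{HM07} and of Auffinger and Louidor \cite{AL11}. One
keeps the $k$ largest charges, proves convergence and concentration for the
truncated model, and then removes the truncation uniformly in $N$. The
concentration step relies on the renewal theorem for subexponential laws. The
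thresholds are studied through an integral test for stable subordinators.

We replace these steps by three observations.
\begin{enumerate}
\item The entropy is the integral of a negative power of the length of the gap
around $x$, cf.\ \eqref{eq:E}. Its extension to infinite sets, its monotonicity
and its semicontinuity can all be read from this formula.
\item After a change of the inter-arrival law, a sum of Gibbs weights is at most
a single maximum, with no combinatorial factor, cf.\ \eqref{eq:summax}. Thus
one statement about maxima gives both convergence and concentration.
\item Each charge of a set can be compared separately with the entropy of the
whole set, cf.\ \eqref{eq:R}. This reduces the positivity of the thresholds to
the convergence of an explicit integral.
\end{enumerate}

The other ingredients are not new. The variational problem is Torri's, and the
uniqueness argument is the one of \cite{HM07,AL11,T16}. The coupling of the
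disorder is the order-statistics construction of LePage, Woodroofe and Zinn
\cite{LWZ81}. Proposition~\ref{prop:max} is an instance of the standard
$\Gamma$-convergence argument \cite{DM93}; a related variational approach to a
polymer in a Pareto potential can be found in \cite{KPSZ}. Changing the
inter-arrival law is a familiar device for pinning models \cite{G07}, and the
point here is the particular choice \eqref{eq:q}. From outside we use only
textbook facts on regular variation and Poisson processes, which are stated
where they are needed.

\subsection{Organization of the Paper}
Section~\ref{sec:EE} sets up the continuum problem. Theorem~\ref{thm:conv} is
proved in Section~\ref{sec:conv}, and Theorems~\ref{thm:conc}
and~\ref{thm:gibbs} in Section~\ref{sec:conc}. Sections~\ref{sec:thr}
and~\ref{sec:polymer} deal with the two thresholds, and
Section~\ref{sec:persp} contains some final comments.

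\section{Energy \& entropy}\label{sec:EE}

In this section we extend the energy and the entropy to $\X$ and establish their
semicontinuity. All statements about sequences of sets hold, with the same
proofs, along subsequences.

\subsection{The Disorder}
Let $0=T_0<T_1<T_2<\cdots$ have i.i.d.\ exponential increments of mean one, and
put $M_i=T_i^{-1/\alpha}$. Let $(Y_i)_{i\in\N}$ be i.i.d.\ uniform on $(0,1)$
and independent of $(T_i)$. The \emph{continuum disorder} places the charge
$M_i$ at the point $Y_i$. We build the discrete disorder from it.

Let $Q(u)=\inf\{t:\PP(\omega_1>t)\leq u\}$ for $u\in(0,1)$. For $i<N$ set
\[
M_i^{(N)}=\frac{Q(T_i/T_N)}{b_N},\qquad
Y_i^{(N)}=\frac1N\,\#\{j<N:Y_j\leq Y_i\},
\]
and let both be $0$ for $i\geq N$. The ratios $(T_i/T_N)_{i<N}$ are distributed
as the order statistics of $N-1$ uniform variables, and $(NY_i^{(N)})_{i<N}$ is
an independent uniform permutation of $\{1,\dots,N-1\}$. Hence, by placing the
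value $b_NM_i^{(N)}$ at the site $NY_i^{(N)}$, we obtain a vector with the law
of $(\omega_1,\dots,\omega_{N-1})$. Our theorems involve only the law of this
vector for each $N$, so we use this coupling from now on.

\begin{lemma}\label{lem:coupling}
Almost surely, $(M_i^{(N)},Y_i^{(N)})\to(M_i,Y_i)$ for every $i$, and
$\sum_i\sup_N M_i^{(N)}<\infty$.
\end{lemma}

\begin{proof}
The function $Q$ is positive, non-increasing and regularly varying at $0$ with
index $-1/\alpha$, and $b_N\sim Q(1/N)$. Fix $p\in(1,1/\alpha)$. The uniform
convergence theorem and Potter's bound give
\[
\frac{Q(t_N/N)}{b_N}\to t^{-1/\alpha}\quad\text{if }t_N\to t>0,
\qquad\qquad
\frac{Q(v)}{Q(u)}\leq C\Big(\frac uv\Big)^{p}\quad\text{for }0<u\leq v<1 ;
\]
see \cite[Theorems 1.5.2, 1.5.6 and 1.5.12]{BGT}. (Potter's bound covers small
$v$, and monotonicity extends it to all $v<1$ with a larger $C$.)

By the law of large numbers, $Y_i^{(N)}\to Y_i$ and $T_N/N\to1$. The first
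relation above then yields $M_i^{(N)}\to M_i$. The second yields
$M_i^{(N)}\leq CM_1^{(N)}(T_1/T_i)^p$, which suffices because $M_1^{(N)}$ is
bounded in $N$ and $T_i\sim i$.
\end{proof}

We work on the almost sure event where Lemma~\ref{lem:coupling} holds and the
$Y_i$ are distinct.

\subsection{The Energy}
For $I\in\X$ let
\[
\sN(I)=\sum_i M_i^{(N)}\ind(Y_i^{(N)}\in I),\qquad
\sC(I)=\sum_i M_i\ind(Y_i\in I).
\]
Note that $\sN=\sigma_N/b_N$ on $\XN$, and that $\sC\leq\sum_iM_i<\infty$.

\begin{lemma}\label{lem:energy}
If $I_N\to I$ in $\X$, then $\limsup_N\sN(I_N)$ and $\limsup_N\sC(I_N)$ are
both at most $\sC(I)$.
\end{lemma}

\begin{proof}
If $Y_i\notin I$, then $Y_i$ is at positive distance from $I$, so for large $N$
neither $Y_i$ nor $Y_i^{(N)}$ lies in $I_N$. Thus the inequalities hold term by
term. The series are dominated by Lemma~\ref{lem:coupling}, and Fatou's lemma
applies.
\end{proof}

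\subsection{The entropy}
For $I\in\X$ and $x\in(0,1)$ we define
\begin{equation}\label{eq:E}
g_I(x)=\inf\{b-a:\ a,b\in I,\ a<x<b\},
\qquad
E(I)=\int_0^1 g_I(x)^{\gamma-1}\,dx ,
\end{equation}
with $0^{\gamma-1}=\infty$. If $x\notin I$, then $g_I(x)$ is the length of the
component of $[0,1]\setminus I$ containing $x$. A component of length $r$
contributes $r^\gamma$ to the integral, so \eqref{eq:E} agrees with
\eqref{eq:EE} on finite sets. If $I_N\to I$, any two points $a<x<b$ of $I$ are
limits of points of $I_N$. Therefore
\begin{equation}\label{eq:gusc}
\limsup_{N\to\infty} g_{I_N}(x)\leq g_I(x)\qquad\text{for every }x\in(0,1).
\end{equation}

\begin{lemma}\label{lem:entropy}
$E$ is lower semicontinuous on $\X$. If $J\subset I$ then $E(J)\leq E(I)$, and
the inequality is strict when $J\neq I$ and $E(I)<\infty$.
\end{lemma}

\begin{proof}
Since $\gamma<1$, the first claim follows from \eqref{eq:gusc} and Fatou's
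lemma. If $J\subset I$, then $g_I\leq g_J$. If moreover $y\in I\setminus J$,
and $(a,b)$ is the component of $[0,1]\setminus J$ containing $y$, then
$g_I\leq y-a<b-a=g_J$ on $(a,y)$.
\end{proof}

Every $I\in\X$ is a limit of its finite subsets. So the lemma shows that $E(I)$
is the lower limit of $E(J)$ over finite sets $J\to I$, which is how $E$ is
defined in \cite{T16}.

We shall need three different discrete versions of $\cc E$, and we treat them
together.

\begin{definition}
A \emph{cost} is a function $\phi:\N\to(0,\infty]$ such that
$\phi(m)/m^{\gamma}\to\cc$. For $I\in\XN$ with gaps $m_1,\dots,m_\ell$ we put
$E_N^{\phi}(I)=N^{-\gamma}\sum_{j}\phi(m_j)$.
\end{definition}

\begin{lemma}\label{lem:cost}
Let $\phi$ be a cost. If $I_N\in\XN$ and $I_N\to I$, then
$\liminf_N E_N^{\phi}(I_N)\geq\cc E(I)$.
\end{lemma}

\begin{proof}
Let $\psi(m)=\phi(m)/m^\gamma$, so that $\psi(m)\to\cc$ and $\inf\psi>0$.
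Writing $g_N=g_{I_N}$, we have
\[
E_N^{\phi}(I_N)=\int_0^1\psi\big(Ng_N(x)\big)\,g_N(x)^{\gamma-1}\,dx .
\]
Fix $x$ and take any subsequence along which $g_N(x)$ has a limit $r$. By
\eqref{eq:gusc}, $r\leq g_I(x)$. If $r>0$, the integrand tends to
$\cc r^{\gamma-1}$. If $r=0$, it tends to $\infty$, because $\inf\psi>0$. So the
lower limit of the integrand is at least $\cc g_I(x)^{\gamma-1}$, and we
conclude by Fatou's lemma.
\end{proof}

\subsection{The Energy-entropy}
The continuum functional is
\begin{equation}\label{eq:U}
U(I)=\hb\,\sC(I)-\cc E(I),\qquad I\in\X .
\end{equation}
By Lemmas~\ref{lem:energy} and~\ref{lem:entropy} it is upper semicontinuous.
Hence it attains its maximum $\hat u$, which is finite since
$U(\{0,1\})=-\cc$.

For a finite set $A\subset\N$ let $J_A=\{0,1\}\cup\{Y_i:i\in A\}$. Given
$I\in\X$, the sets $A_k=\{i\leq k:Y_i\in I\}$ satisfy $\sC(J_{A_k})\to\sC(I)$
and $E(J_{A_k})\leq E(I)$. Therefore
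\begin{equation}\label{eq:finite}
U(I)\leq\sup\big\{U(J_A):\ A\text{ finite},\ J_A\subset I\big\}.
\end{equation}

\begin{proposition}\label{prop:unique}
For each $\hb>0$, a.s.\ $U$ has exactly one maximizer $\IC$.
\end{proposition}

\begin{proof}
A maximizer $I$ is the closure of $\{0,1\}\cup\{Y_i:Y_i\in I\}$. Otherwise this
closure would have the same energy and, by Lemma~\ref{lem:entropy}, a smaller
entropy. So if there are two maximizers, some $Y_j$ belongs to exactly one of
them. By \eqref{eq:finite} we then have
$\sup_{A\ni j}U(J_A)=\hat u=\sup_{A\not\ni j}U(J_A)$, that is,
\[
\hb M_j=\sup_{A\not\ni j}U(J_A)-\sup_{A\ni j}\big(U(J_A)-\hb M_j\big).
\]
The right-hand side is a function of $(T_i)_{i\neq j}$ and $(Y_i)_{i\in\N}$.
Given these variables, $T_j$ is uniform on $(T_{j-1},T_{j+1})$. The equality
thus has probability zero for each $j$.
\end{proof}

\section{Convergence}\label{sec:conv}

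We now fix a realization of the disorder for which
Proposition~\ref{prop:unique} also holds. For a cost $\phi$ we set
\[
U_N^{\phi}(I)=\hb_N\,\sN(I)-E_N^{\phi}(I)
=N^{-\gamma}\Big(\beta_N\sigma_N(I)-\sum_j\phi(m_j)\Big),\qquad I\in\XN .
\]
Maxima and suprema over the empty set are equal to $-\infty$.

\begin{proposition}\label{prop:max}
For every cost $\phi$ and every closed set $F\subset\X$,
\[
\limsup_{N\to\infty}\ \max_{F\cap\XN}U_N^{\phi}\leq\sup_F U
\qquad\text{and}\qquad
\lim_{N\to\infty}\ \max_{\XN}U_N^{\phi}=\hat u .
\]
\end{proposition}

\begin{proof}
We may assume that the upper limit is not $-\infty$. Take a subsequence which
realizes it and along which the maximizers converge to some $I\in F$. By
Lemmas~\ref{lem:energy} and~\ref{lem:cost} the upper limit is at most $U(I)$.
This is the first claim, and $F=\X$ gives the upper bound in the second.

For the lower bound, fix a finite $A$ and let
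$J_A^{(N)}=\{0,1\}\cup\{Y_i^{(N)}:i\in A\}$. The gaps of this set, divided by
$N$, converge to the spacings of $J_A$, which are positive. Hence
$U_N^{\phi}(J_A^{(N)})\to U(J_A)$. By \eqref{eq:finite} the supremum of
$U(J_A)$ over $A$ is $\hat u$.
\end{proof}

For $\delta>0$ define
\[
F_\delta=\{I\in\X: d_H(I,\IC)\geq\delta\},\qquad
\Delta(\delta)=\hat u-\sup_{F_\delta}U .
\]
Since $F_\delta$ is compact, $U$ is upper semicontinuous and the maximizer is
unique, we have $\Delta(\delta)\in(0,\infty]$.

\begin{proof}[Proof of Theorem \ref{thm:conv}]
The set $\IN$ maximizes $U_N^{\phi}$ for the cost $\phi(m)=\cc m^{\gamma}$. As
$\Delta(\delta)>0$, Proposition~\ref{prop:max} shows that
$\IN\notin F_\delta$ for large $N$. Thus $\IN\to\IC$ almost surely under the
coupling, and in particular in law.
\end{proof}

\section{Concentration}\label{sec:conc}

\subsection{From Sums to Maxima}
Fix $h>0$ and consider
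\begin{equation}\label{eq:q}
q(m)=e^{-h}K(m)+\frac{1-e^{-h}}{m(m+1)},\qquad m\in\N .
\end{equation}
This is a probability on $\N$. It is strictly larger than $e^{-h}K$, and
$\log q(m)=O(\log m)$. Consequently both
\[
\phi_1(m)=\log\frac{1}{e^{-h}K(m)}
\qquad\text{and}\qquad
\phi_2(m)=\log\frac{q(m)}{e^{-h}K(m)}
\]
are costs. By \eqref{eq:model}, $\Gib(I)$ is proportional to
\[
w_N(I):=e^{\beta_N\sigma_N(I)}\prod_j e^{-h}K(m_j)
=e^{N^{\gamma}U_N^{\phi_1}(I)}
=e^{N^{\gamma}U_N^{\phi_2}(I)}\prod_j q(m_j).
\]
Now $\sum_{I\in\XN}\prod_jq(m_j)$ is the probability that a renewal process
with inter-arrival law $q$ visits $N$, so it is at most $1$. For every
$F\subset\X$ we obtain
\begin{equation}\label{eq:summax}
\exp\Big(N^{\gamma}\max_{F\cap\XN}U_N^{\phi_1}\Big)
\ \leq\sum_{I\in F\cap\XN}w_N(I)\ \leq\
\exp\Big(N^{\gamma}\max_{F\cap\XN}U_N^{\phi_2}\Big).
\end{equation}
We apply the upper bound with $F=F_\delta$ and the lower bound with $F=\X$.
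Proposition~\ref{prop:max} then gives, almost surely and for all $\delta>0$,
\begin{equation}\label{eq:LD}
\limsup_{N\to\infty}N^{-\gamma}\log\Gib(F_\delta)\leq-\Delta(\delta)<0 .
\end{equation}

\subsection{Proof of Theorems \ref{thm:conc} and \ref{thm:gibbs}}
By \eqref{eq:LD}, almost surely the mass given by $\Gib$ to every ball around
$\IC$ tends to $1$. Hence $\Gib$ converges weakly to $\delta_{\IC}$ almost
surely, and Theorem~\ref{thm:gibbs} follows.

For Theorem~\ref{thm:conc}, choose $\nu>0$ such that
$\PP(\Delta(\delta/2)>\nu)>1-\varepsilon$; this choice does not involve
$h$.\footnote{We take the probability space to be complete. The set $\IC$ is
measurable as an a.s.\ limit of the $\IN$, and $\{\Delta(\delta)\leq\nu\}$ is
an event because it is the projection along $\X$ of the jointly measurable set
$\{I\in F_\delta,\ U(I)\geq\hat u-\nu\}$.} Since $\IN\to\IC$ a.s., for large
$N$ we have
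\[
\{I: d_H(I,\IN)>\delta\}\subset F_{\delta/2}.
\]
So, on the event $\{\Delta(\delta/2)>\nu\}$, the bound \eqref{eq:LD} implies
that $\Gib(d_H(I,\IN)>\delta)<e^{-\nu N^\gamma}$ for all large $N$. By Fatou's
lemma, the lower limit of the probability of this inequality exceeds
$1-\varepsilon$. \qed

\section{Proof of Theorem \ref{thm:thr}}\label{sec:thr}

We start with a fact about the charges $M_i=T_i^{-1/\alpha}$, in which $\alpha$
may be any positive number.

\begin{lemma}\label{lem:poisson}
Let $(D_i)_{i\in\N}$ be i.i.d., positive and independent of $(T_i)$, and put
$\kappa=\EE[D_1^{-\alpha}]$.
\begin{enumerate}
\item If $\kappa<\infty$ and $\alpha<1$, then $\sum_iM_i/D_i<\infty$ a.s.
\item If $\kappa=\infty$, then $\sup_iM_i/D_i=\infty$ a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
By the marking theorem \cite{K93}, the pairs $(T_i,D_i)$ form a Poisson process
whose intensity is the product of Lebesgue measure and the law of $D_1$. The
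inequality $M_i/D_i>t$ means $T_i<(tD_i)^{-\alpha}$, so the number of indices
satisfying it is Poisson with mean $\kappa t^{-\alpha}$. If $\kappa=\infty$,
this number is a.s.\ infinite for every $t$, which proves (2). Under the
hypotheses of (1),
\[
\EE\sum_i\min(1,M_i/D_i)=\int_0^1\kappa t^{-\alpha}\,dt<\infty. \qedhere
\]
\end{proof}

For $I\neq\{0,1\}$ we have $E(I)>1$ and
$U(I)-U(\{0,1\})=\hb\,\sC(I)-\cc\,(E(I)-1)$. Put
\[
R=\sup_{I\neq\{0,1\}}\frac{\sC(I)}{E(I)-1},
\]
where the ratio is $0$ if $E(I)=\infty$. If $\hb R<\cc$, then $\{0,1\}$ is the
only maximizer of $U$. If $\hb R>\cc$, it is not a maximizer. Therefore
$\hbc=\cc/R$, whichever maximizer is selected at values of $\hb$ where there
are several. It remains to show that $0<R<\infty$.

Let $D(y)=E(\{0,y,1\})-1=y^{\gamma}+(1-y)^{\gamma}-1$. By monotonicity,
$E(I)-1\geq D(Y_i)$ whenever $Y_i\in I$, with equality for $I=\{0,Y_i,1\}$.
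Dividing each term of $\sC(I)$ by $E(I)-1$, we get
\begin{equation}\label{eq:R}
\sup_i\frac{M_i}{D(Y_i)}\ \leq\ R\ \leq\ \sum_i\frac{M_i}{D(Y_i)} .
\end{equation}
In particular $R>0$. For $y\leq1/2$ we have
$D(1-y)=D(y)\geq y^{\gamma}-y\geq(1-2^{\gamma-1})y^{\gamma}$. Since
$\alpha\gamma<1$, it follows that $\int_0^1D(y)^{-\alpha}dy<\infty$, and
Lemma~\ref{lem:poisson} gives $R<\infty$ a.s. \qed

\section{The Directed Polymer}\label{sec:polymer}

We recall the continuum problem of \cite{AL11}, in which $\alpha\in(0,2)$. Let
$\mathcal L^0$ be the set of $1$-Lipschitz functions $s$ on $[0,1]$ which vanish
at both ends. Let $(Z_i)_{i\in\N}$ be i.i.d., independent of $(T_i)$ and uniform
on $\mathcal D=\{(x,y):|y|\leq\min(x,1-x)\}$. The energy and the entropy of
$s\in\mathcal L^0$ are
\[
\pi(s)=\sum_iM_i\ind\big(Z_i\in\mathrm{graph}(s)\big),\qquad
\mathcal E(s)=\int_0^1e(s'(x))\,dx,
\]
where $e(v)=\frac12\big((1+v)\log(1+v)+(1-v)\log(1-v)\big)$. The threshold is
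\[
\beta_c=\inf\Big\{\beta>0:\ \sup_{s\in\mathcal L^0}
\big(\beta\pi(s)-\mathcal E(s)\big)>0\Big\}.
\]

\begin{proof}[Proof of Theorem \ref{thm:polymer}]
Almost surely the zero function has no energy, so $\beta_c=1/R$, where now
$R=\sup_{s\not\equiv0}\pi(s)/\mathcal E(s)$. By Jensen's inequality, among the
functions whose graph contains $z=(x,y)$ the entropy is smallest for the one
which is linear on $[0,x]$ and on $[x,1]$. Its value is
\[
D(z)=x\,e\Big(\frac yx\Big)+(1-x)\,e\Big(\frac{y}{1-x}\Big).
\]
(This comparison comes from \cite{AL11}.) Hence \eqref{eq:R} holds with $Z_i$
in place of $Y_i$, for the same reason as before.

The expansion $e(v)=\sum_{k\geq1}v^{2k}/(2k(2k-1))$ shows that
$v^2/2\leq e(v)\leq v^2$ on $[-1,1]$. Thus
\[
\frac{y^2}{2x(1-x)}\leq D(z)\leq\frac{y^2}{x(1-x)},
\]
and $\int_{\mathcal D}D(z)^{-\alpha}dz$ is finite exactly when $\alpha<1/2$. By
Lemma~\ref{lem:poisson}, a.s.\ $R<\infty$ if $\alpha<1/2$, and $R=\infty$ if
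$\alpha\geq1/2$.
\end{proof}

\section{Comments and Perspective}\label{sec:persp}

\begin{itemize}
\item Taking $F=\X$ in \eqref{eq:summax} also identifies the free energy:
$N^{-\gamma}\log\mathrm Z^{\omega}_{\beta_N,h,N}\tolaw\hat u$ for every $h>0$.

\item The condition $h>0$ leaves a positive mass $1-e^{-h}$ to be redistributed
in \eqref{eq:q}. This is what makes $\phi_2$ strictly positive, so that sets
with very many short gaps are penalized in Lemma~\ref{lem:cost}.

\item It is conjectured in \cite{T16} that $\IC$ is a finite set. Our proof
does not use this property and does not settle the question.
\end{itemize}

\end{document}
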